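\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}[Prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Hyp}{Hypothesis}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\newtheorem{Example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{{\mathrm{loc}}}
\newcommand{\pS}{p_{\mathrm{S}}}
\newcommand{\pL}{p_{\mathrm{L}}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[Wave and ultrahyperbolic inequalities]
{The critical exponent for semilinear\\ wave and ultrahyperbolic inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all the powers $p$ for which $\Delta_yu-\Delta_xu\ge|u|^p$ has a nontrivial weak solution on $\R^n\times\R^k$, with no condition at infinity. For the wave operator the threshold is never the Kato exponent $(n+1)/(n-1)$: it is the Strauss exponent if $n\le4$, and $n/(n-2)$ if $n\ge4$. For the Cauchy problem with integrable data it is the Strauss exponent if $n\le6$, and $(n-1)/(n-3)$ if $n\ge7$. All the critical cases are included.
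\end{abstract}

\keywords{Liouville theorems, hyperbolic inequalities, critical exponent, test function method}
\subjclass[2020]{35B53, 35B33, 35L71, 35R45}
\maketitle

\section{Introduction}\label{sec:intro}

The subject of this paper is the differential inequality
\begin{equation}\label{eq:main}
Pu:=\Delta_yu-\Delta_xu\ge|u|^p,\qquad z=(x,y)\in\R^n\times\R^k,
\end{equation}
where $p>1$, $1\le k\le n$ and $N:=n+k\ge3$. If $k=1$ we write $y=t$, and $P$ is the wave operator $\Box$. Up to a linear change of variables and of the sign of $u$, every operator $\sum a_{ij}\partial_i\partial_j$ with a constant, nondegenerate, indefinite real symmetric matrix has this form. We ask for which $p$ the only solution to~\eqref{eq:main} is $u=0$, when nothing is assumed about the sign, the support or the growth of $u$.

For the Laplace operator on $\R^N$ the answer is $p\le N/(N-2)$, see~\cite{MP}. For the wave operator, Kato~\cite{Kato} proved nonexistence of global solutions with compactly supported data for $p\le(n+1)/(n-1)$, which is the same number. Pohozaev and V\'eron~\cite{PV} removed the restriction on the support by means of the test function method of Mitidieri and Pohozaev~\cite{MP}. This method only uses the homogeneity of the operator, so it gives the range $p\le N/(N-2)$ for every signature; see also~\cite{DAmL}. As far as we know, this is the largest range obtained so far without conditions at infinity. The Kato exponent is usually called the critical exponent of the wave inequality, and it is sometimes described as sharp, see for instance the introduction of~\cite{JSY}.

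For the equation $\Box u=|u|^p$ with small compactly supported data the threshold is larger. It is the Strauss exponent $\pS(n)$, the positive root of
\[ (n-1)p^2-(n+1)p-2=0. \]
Blow-up for $p\le\pS(n)$ was proved in~\cite{John,Gl1,Sch,Sid,YZ,Zhou}; for global existence above it see~\cite{John,Gl2,GLS}. The blow-up proofs use that the solution is confined to a light cone, and so do their later developments, for instance~\cite{ISW,WY,NP}. Data without compact support have been treated under pointwise sign and size conditions, see~\cite{Asa,Tak}. None of these results says whether general weak solutions exist between the Kato exponent and the Strauss exponent, a possibility which is mentioned in passing in~\cite[Section~4]{DAL}.

We will see that the answer depends on the dimension and on the signature.

\begin{Def}\label{Def:weak}
A \emph{weak solution} to~\eqref{eq:main} is a real function $u\in L^p_\loc(\R^N)$ such that $\int|u|^p\phi\,dz\le\int u\,P\phi\,dz$ for all nonnegative $\phi\in\mathcal C_c^\infty(\R^N)$.
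\end{Def}

Here and below, a fraction with nonpositive denominator is omitted from a minimum.

\begin{Thm}\label{Thm:Liou}
Let
\[ \pL:=\min\Big\{\pS(N-1),\ \frac n{n-2}\Big\}. \]
If $1<p\le\pL$, then every weak solution to~\eqref{eq:main} vanishes a.e. If $p>\pL$, then~\eqref{eq:main} has a nontrivial bounded $\mathcal C^\infty$ solution.
\end{Thm}

\begin{Rem}
The proof shows that $\pL=\pS(N-1)$ if $n-k\le3$, and that $\pL=n/(n-2)$ if $n-k\ge4$. In all cases $\pL>N/(N-2)$. Thus the exponent given by scaling is not sharp for any of the operators in~\eqref{eq:main}.
\end{Rem}

\begin{Example}
Let $k=1$. For $n=2,3,4$ the exponent $\pL$ equals $(3+\sqrt{17})/2$, $1+\sqrt2$, $2$, whereas the Kato exponent equals $3$, $2$, $5/3$. In every dimension $\pL$ is also the threshold for entire weak solutions to the \emph{equation} $\Box u=|u|^p$. Indeed, let $p>\pL$. If $n=2,3$, small data in $\mathcal C_c^\infty$ give global $\mathcal C^2$ solutions in both time directions~\cite{Gl2,John}. If $n\ge4$, a suitable multiple of $|x|^{-2/(p-1)}$ is a weak solution.
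\end{Example}

Our second result concerns the Cauchy problem for the inequality of Kato,
\begin{equation}\label{eq:CP}
\begin{cases}
u_{tt}-\Delta u\ge|u|^p, & t\ge0,\ x\in\R^n,\\
u(x,0)=u_0(x),\quad u_t(x,0)=u_1(x).
\end{cases}
\end{equation}

\begin{Def}\label{Def:CP}
Let $u_0,u_1\in L^1_\loc(\R^n)$. A \emph{global weak solution} to~\eqref{eq:CP} is a real function $u\in L^p_\loc(\R^n\times[0,\infty))$ such that
\[
\int_0^\infty\!\!\int_{\R^n}|u|^p\phi\,dx\,dt+\int_{\R^n}\big(u_1\phi-u_0\phi_t\big)\big|_{t=0}\,dx
\le\int_0^\infty\!\!\int_{\R^n}u\,\Box\phi\,dx\,dt
\]
for all nonnegative $\phi\in\mathcal C_c^\infty(\R^n\times[0,\infty))$.
\end{Def}

\begin{Thm}\label{Thm:CP}
Let $n\ge2$, $u_1\in L^1(\R^n)$ and $\int u_1\,dx\ge0$. Assume one of the following:
\begin{itemize}
\item[(i)] $u_0\in L^1_\loc(\R^n)$ and $1<p\le\min\{\pS(n),\,n/(n-2)\}$;
\item[(ii)] $u_0\in L^1(\R^n)$ and $1<p\le\min\{\pS(n),\,(n-1)/(n-3)\}$.
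\end{itemize}
If $u$ is a global weak solution to~\eqref{eq:CP}, then $u$, $u_0$ and $u_1$ vanish a.e.

Both bounds on $p$ are sharp. For any larger $p$ there is a global weak solution whose data satisfy the remaining assumptions, with $\int u_1\,dx>0$.
\end{Thm}

\begin{Example}
The bound in (ii) is $\pS(n)$ exactly when $n\le6$. In these dimensions the blow-up part of the Strauss conjecture therefore holds for all nontrivial integrable data with $\int u_1\,dx\ge0$, the critical power included. Neither the data nor the solution need to have bounded support. For $n\ge7$ the same statement is false for the inequality.
\end{Example}

\begin{Rem}
Theorems~\ref{Thm:Liou} and~\ref{Thm:CP} give a complete answer for the inequalities, but they leave some questions open for the equations. For instance, we do not know whether $\Box u=|u|^p$ has nontrivial entire \emph{classical} solutions when $n\ge5$ and $n/(n-2)<p\le\pS(n)$.
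\end{Rem}

The proofs start from the \emph{modified} test function method of D'Abbicco and Lucente~\cite{DAL}, which was designed for damped wave equations (see also~\cite{LNZ}). One multiplies the equation by a nonnegative solution $g$ to the adjoint equation, so that the new adjoint operator has no term of order zero, and then one inserts a rescaled cut-off function. For $P$ the choice $g=1$ is already admissible, and it gives $N/(N-2)$. We choose instead a solution which decays at infinity, and which is concentrated near the cone $|x|=|y|$ and on one side of it. The error made by the cut-off is then controlled by the estimate obtained with $g=1$.

Averages of plane waves are a classical device, related to the mean value theorem of \'Asgeirsson~\cite{Asg}. Special solutions to the free wave equation serve as test functions in~\cite{Sid,YZ,Zhou}, and they are combined with rescaled cut-off functions in~\cite{ISW}. There the weight is needed only on the cone which contains the solution. Here it must be nonnegative and small on the whole space, or on a half-space, and this is the origin of the exponents $n/(n-2)$ and $(n-1)/(n-3)$.

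Section~\ref{sec:method} develops the method for a general weight. In Section~\ref{sec:proof} we construct the weights and prove the nonexistence statements. The examples in Section~\ref{sec:Examples} prove the existence statements.

\subsection{Notation}
\begin{itemize}
\item[-] We set $p':=p/(p-1)$ and $\kappa:=N-2p'=N-2-2/(p-1)$.
\item[-] $B_R(z_0)$ is the ball of $\R^N$ with center $z_0$ and radius $R$. We put $B_R:=B_R(0)$ and $A_R:=B_{2R}\setminus B_R$.
\item[-] We fix $\psi\in\mathcal C_c^\infty(B_2)$ with $0\le\psi\le1$ and $\psi=1$ on $B_1$, and we put $\psi_R:=\psi(\cdot/R)$.
\item[-] $X\lesssim Y$ stands for $X\le CY$, and $X\approx Y$ for $X\lesssim Y\lesssim X$. The constant may depend on $N$, $p$, the weight and the solution at hand, but not on $z$ or on the parameters $L,M,R,\eps$. Dependence on a parameter is shown by a subscript.
\item[-] We put $q=q(z):=|x|-|y|$. Polar coordinates in $x$ and in $y$ give, for any measurable $\varphi\ge0$,
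\begin{equation}\label{eq:vol}
\int_{A_R}\varphi(q(z))\,dz\lesssim R^{N-1}\int_{-2R}^{2R}\varphi(s)\,ds.
\end{equation}
\end{itemize}

\section{A test function method with a decaying weight}\label{sec:method}

We first reduce the problem to smooth solutions and to the critical power. Then we give a nonexistence criterion in terms of a weight $g$.

\subsection{Regular solutions}

A forcing term is allowed, since it will carry the Cauchy data.

\begin{Def}
A \emph{regular solution} with power $p$ is a pair $(u,F)$ of functions in $\mathcal C^\infty(\R^N)$ such that $F\in L^1(\R^N)$ and
\[ \mu:=Pu-F\ge|u|^p. \]
\end{Def}

The first lemma is the usual scaling estimate of~\cite{MP}.

\begin{Lem}\label{Lem:universal}
There exists $C=C(N,p)$ such that every regular solution satisfies
\[ \int_{B_R(z_0)}\mu\,dz\le C\big(R^\kappa+\|F\|_{L^1}\big),\qquad z_0\in\R^N,\ R>0. \]
\end{Lem}

\begin{proof}
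Let $\phi=\psi_R(\cdot-z_0)^\ell$ with an integer $\ell\ge2p'$, so that $|P\phi|\le CR^{-2}\phi^{1/p}$. By H\"older's inequality, $I:=\int\phi\mu\,dz$ satisfies
\[ I=\int u\,P\phi\,dz-\int F\phi\,dz\le CR^{-2+N/p'}I^{1/p}+\|F\|_{L^1}. \]
Young's inequality gives the claim.
\end{proof}

\begin{Lem}\label{Lem:reduction}
Let $\Lambda=\tau_0+\partial_{y_1}\tau_1$, where $\tau_0,\tau_1$ are finite signed measures on $\R^N$. Let $u\in L^p_\loc(\R^N)$ be nontrivial, with $Pu\ge|u|^p+\Lambda$ in the sense of distributions. Then for every $\bar p\ge p$ there is a regular solution $(\bar u,\bar F)$ with power $\bar p$ such that $\bar u$ is bounded and nontrivial. It has the form
\[ \bar u=c\,u*\rho*\rho,\qquad \bar F=c\,\Lambda*\rho*\rho, \]
where $c>0$ and $\rho$ is a mollifier supported in $B_1\cap\{y_1\ge0\}$. Moreover, $\int\bar F\,dz=c\,\tau_0(\R^N)$.
\end{Lem}

\begin{proof}
Choose a smooth $\rho\ge0$ with integral one and with the stated support, so concentrated that $v:=u*\rho*\rho$ is nontrivial. The function $\Lambda*\rho$ is integrable, with integral $\tau_0(\R^N)$. By Jensen's inequality, $(u*\rho,\Lambda*\rho)$ and $(v,\Lambda*\rho*\rho)$ are regular solutions with power $p$. By Lemma~\ref{Lem:universal}, the norms of $u*\rho$ in $L^p(B_1(z_0))$ are bounded uniformly in $z_0$, so $v$ is bounded. Take $c\in(0,1]$ with $|cv|\le1$. Then $|cv|^{\bar p}\le|cv|^p\le c|v|^p$, and the claim follows.
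\end{proof}

\subsection{The weighted argument}

Let $\Omega$ be either $\R^N$ or, when $k=1$, the half-space $\{t\ge0\}$. For $\eps>0$ we put
\[ \Gamma_\eps:=\{z\in\Omega:\ q(z)\ge\eps|z|,\ \operatorname{dist}(z,\partial\Omega)\ge\eps|z|\}, \]
where the second condition is void if $\Omega=\R^N$.

\begin{Hyp}\label{Hyp:g}
Let $\nu<(N-2)/2$ and $m:=(N-2)/2-\nu$. The function $g\in\mathcal C^\infty(\R^N)$ is bounded, $Pg=0$, $g(0)=1$, and $g\ge0$ on $\Omega$. Moreover:
\begin{itemize}
\item[(a)] $g=0$ on $\Omega\cap\{q<-1\}$, and for $z\in\Omega$ with $q\ge-1$ and $|z|\ge10$,
\begin{equation}\label{eq:gupper}
|\nabla^jg(z)|\lesssim|z|^{-\frac{N-2}2}(2+q)^{\nu-j},\qquad j=0,1;
\end{equation}
\item[(b)] if $\nu>0$, then for every $\eps>0$ there is $c_\eps>0$ such that $g(z)\ge c_\eps|z|^{-m}$ for all sufficiently large $z\in\Gamma_\eps$.
\end{itemize}
\end{Hyp}

\begin{Def}
We denote by $p_*$ the exponent $p>1$ such that
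\begin{equation}\label{eq:pstar}
\kappa+\max\Big\{\frac1p,\,\nu\Big\}=\frac{N-2}2.
\end{equation}
\end{Def}

\begin{Rem}\label{Rem:pstar}
Both $\kappa$ and $\kappa+1/p$ are strictly increasing functions of $p$. The equation $\kappa+1/p=(N-2)/2$ can be written as
\begin{equation}\label{eq:Strauss}
\frac{N-2}2+\frac1p-\frac2{p-1}=0,
\end{equation}
and it means that $p=\pS(N-1)$. The equation $\kappa+\nu=(N-2)/2$ means that $\kappa=m$. Hence
\[ p_*=\min\Big\{\pS(N-1),\ \frac{N-m}{N-m-2}\Big\}. \]
At $p=p_*$ we have $\kappa>0$, since the left-hand side of~\eqref{eq:pstar} is smaller than $(N-2)/2$ at $p=N/(N-2)$, where $\kappa=0$.
\end{Rem}

For the rest of this section we assume Hypothesis~\ref{Hyp:g} and $p=p_*$. We let $(u,F)$ be a regular solution such that
\begin{equation}\label{eq:standing}
u=F=0\ \text{ outside }\Omega,\qquad\int F\,dz\ge0.
\end{equation}
For $L\ge1$ and $R>0$ we put $g_L:=g(\cdot/L)$ and
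\[
a(R):=R^{-\kappa}\int_{B_{2R}}\mu\,dz,\qquad
J(L,R):=\int g_L\psi_R\,(\mu+F)\,dz=\int u\,P(g_L\psi_R)\,dz.
\]
By Lemma~\ref{Lem:universal}, $a(R)$ is bounded for $R\ge1$.

Let $R\ge10L$. Since $Pg_L=0$, every term of $P(g_L\psi_R)$ contains a derivative of $\psi_R$. On $\Omega$ this function therefore vanishes outside
\[ S(L,R):=\{z\in\Omega\cap A_R:\ q\ge-L\}. \]
On $S(L,R)$ we have $2L+q\approx L+|q|\lesssim R$, and~\eqref{eq:gupper} gives
\begin{equation}\label{eq:gL}
|\nabla^jg_L|\lesssim L^mR^{-\frac{N-2}2}(L+|q|)^{\nu-j},\qquad j=0,1.
\end{equation}
It follows that
\begin{equation}\label{eq:Jupper}
|J(L,R)|\lesssim L^mR^{-\frac N2}\int_{S(L,R)}|u|\,(L+|q|)^{\nu-1}\,dz,\qquad R\ge10L.
\end{equation}
Next, fix $c_0\in(0,1)$ such that $g\ge1/2$ on $B_{2c_0}$. Since $g_L\mu\ge0$, $g$ is bounded and $F$ is integrable, we get
\begin{equation}\label{eq:Jlower}
a(c_0L)\lesssim L^{-\kappa}\big(|J(L,R)|+1\big),\qquad R\ge10L.
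\end{equation}

\begin{Lem}\label{Lem:end}
If $\liminf_{R\to\infty}J(L,R)\le0$ for every $L\ge1$, then $u=0$.
\end{Lem}

\begin{proof}
We apply Fatou's lemma to the term with $\mu$ and dominated convergence to the term with $F$. Letting $R\to\infty$ we find $\int g_L\mu\,dz\le-\int g_LF\,dz$. Since $g_L\to1$ pointwise as $L\to\infty$, the same argument gives $\int\mu\,dz\le-\int F\,dz\le0$.
\end{proof}

\begin{Thm}\label{Thm:general}
Assume Hypothesis~\ref{Hyp:g}, and let $(u,F)$ be a regular solution with power $p=p_*$ which satisfies~\eqref{eq:standing}. If $\nu<1/p$ or $\nu\ge1$, then $u=0$.
\end{Thm}

\begin{proof}
\emph{The case $\nu<1/p$.} Here $\kappa=(N-2)/2-1/p$, and the main contribution to~\eqref{eq:Jupper} comes from the region $|q|\approx L$. We exploit the fact that different scales $L$ use different parts of $A_R$. Fix $0<\theta<\min\{p-1,\,1-p\nu\}$ and put $K(s):=\min\{s,1/s\}^\theta$. Then
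\begin{equation}\label{eq:K}
\int_0^\infty K(s)\,\frac{ds}s<\infty,\qquad
\int_0^\infty(1+s)^{(\nu-1)p'}K(s)^{-\frac{p'}p}\,ds<\infty.
\end{equation}
By~\eqref{eq:Jupper}, H\"older's inequality and~\eqref{eq:vol},
\[
|J(L,R)|\lesssim L^{m+\nu-1}R^{-\frac N2}\,(R^{N-1}L)^{\frac1{p'}}
\Big(\int_{A_R}|u|^pK(|q|/L)\,dz\Big)^{\frac1p}.
\]
The total power of $L$ is $(N-2)/2-1/p=\kappa$. By~\eqref{eq:Strauss}, the total power of $R$ is $-\kappa/p$. Therefore
\begin{equation}\label{eq:caseI}
\big(L^{-\kappa}|J(L,R)|\big)^p\lesssim R^{-\kappa}\int_{A_R}|u|^pK(|q|/L)\,dz,\qquad R\ge10L.
\end{equation}
We combine this with~\eqref{eq:Jlower} and integrate with respect to $dL/L$. The first bound in~\eqref{eq:K} gives
\[ \int_1^{R/10}a(c_0L)^p\,\frac{dL}L\lesssim a(R)+1\lesssim1. \]
As $R$ is arbitrary, there is a sequence $R_i\to\infty$ with $a(R_i)\to0$. The right-hand side of~\eqref{eq:caseI} is at most $a(R)$, so $J(L,R_i)\to0$ for every fixed $L$. Lemma~\ref{Lem:end} applies.

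\smallskip
\emph{The case $\nu\ge1$.} Here $\kappa=m$, that is, $N-m=2p'$. Fix $L\ge1$. Since $(L+|q|)^{\nu-1}\lesssim R^{\nu-1}$, estimate~\eqref{eq:Jupper} gives
\[ |J(L,R)|\le C_LR^{-2-m}\int_{S(L,R)}|u|\,dz. \]
For any measurable set $S\subset A_R$, H\"older's inequality reads
\begin{equation}\label{eq:caseII}
R^{-2-m}\int_S|u|\,dz\le\Big(R^{-m}\int_S|u|^p\,dz\Big)^{\frac1p}\big(R^{-N}|S|\big)^{\frac1{p'}}.
\end{equation}
Taking $S=A_R$, we see that $J(L,R)$ is bounded as $R\to\infty$. Hence $g_L\mu\in L^1(\R^N)$. By Hypothesis~\ref{Hyp:g}(b), for every $\eps>0$ and large $R$,
\[ R^{-m}\int_{A_R\cap\Gamma_\eps}|u|^p\,dz\le C_{\eps,L}\int_{A_R}g_L\mu\,dz, \]
and the last integral tends to zero as $R\to\infty$. The remaining set $S(L,R)\setminus\Gamma_\eps$ has measure $\lesssim(\eps+L/R)R^N$. Applying~\eqref{eq:caseII} to both sets, we obtain
\[ \limsup_{R\to\infty}|J(L,R)|\le C_L\,\eps^{1/p'}. \]
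We let $\eps\to0$ and apply Lemma~\ref{Lem:end}.
\end{proof}

\section{Proof of the nonexistence results}\label{sec:proof}

We need two weights, one for the whole space and one for the half-space. One case falls outside Theorem~\ref{Thm:general} and is treated separately.

\subsection{The weights}

Let $h\in\mathcal C_c^\infty(\R^k)$ be radial, nonincreasing in $|y|$ and supported in $\{|y|\le1\}$, with $h(0)=1$. If $k=1$ we also require $h'(1/2)<0$. Let $\pi:\R^n\to\R^k$ be the projection onto the first $k$ coordinates. We define
\begin{equation}\label{eq:g}
g(x,y):=\int_{O(n)}h(y-\pi Ox)\,dO,
\end{equation}
where $dO$ is the Haar probability measure on the orthogonal group.

\begin{Rem}\label{Rem:E}
Let $x\ne0$. The point $Ox$ is uniformly distributed on the sphere of radius $|x|$. If $k<n$, its projection $\pi Ox$ has the density
\[ E(x,y)=c_{n,k}\,|x|^{2-n}\big(|x|^2-|y|^2\big)_+^\nu,\qquad\nu=\frac{n-k-2}2>-1, \]
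so that $g$ is the convolution of $h$ and $E$ in the variable $y$. In the region $q>0$ we have $|x|^2-|y|^2\approx|x|q$ and $q\le|x|$. Since $2-n+\nu=-(N-2)/2$, in that region
\begin{equation}\label{eq:E}
E\approx|x|^{-\frac{N-2}2}q^\nu,\qquad|\nabla^jE|\lesssim|x|^{-\frac{N-2}2}q^{\nu-j},\quad j=1,2.
\end{equation}
\end{Rem}

\begin{Lem}\label{Lem:whole}
The function~\eqref{eq:g} satisfies Hypothesis~\ref{Hyp:g} with $\Omega=\R^N$, $\nu=(n-k-2)/2$ and $m=k$. Estimate~\eqref{eq:gupper} holds for $j=2$ as well.
\end{Lem}

\begin{proof}
The rows of $\pi O$ are orthonormal, so $h(y-\pi Ox)$ is annihilated by $P$. Hence $Pg=0$. Clearly $g\ge0$, $g(0)=1$, $g$ is bounded together with its derivatives, and $g=0$ if $|y|>|x|+1$. Now let $|z|\ge10$ and $q\ge-1$, so that $|x|\approx|z|$.

Suppose that $q\le2$. Then $g$ and its derivatives of order at most two are bounded by a constant times the measure of $\{O:\ |y-\pi Ox|\le1\}$. A sphere meets a unit ball in a set of bounded area. Thus, if $k=n$, this measure is $\lesssim|x|^{1-n}=|x|^{-(N-2)/2}$. If $k<n$, it equals
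\[ \int_{|y'-y|\le1}E(x,y')\,dy'\lesssim|x|^{-\frac{N-2}2}\int_0^3s^\nu\,ds. \]

Suppose that $q>2$. If $k=n$, then $g$ vanishes near $z$. If $k<n$, then $q(x,y')\approx q(x,y)$ for $|y'-y|\le1$. Hence~\eqref{eq:E} gives~\eqref{eq:gupper} for $j\le2$. It also gives $g\gtrsim|z|^{-(N-2)/2}q^\nu$, which implies~(b).
\end{proof}

\begin{Lem}\label{Lem:half}
Let $k=1$ and $n\ge5$, and let $g$ be given by~\eqref{eq:g}. The function
\[ g^+(x,t):=\frac{\partial_tg(x,t+1/2)}{h'(1/2)} \]
satisfies Hypothesis~\ref{Hyp:g} with $\Omega=\{t\ge0\}$, $\nu=(n-5)/2$ and $m=2$.
\end{Lem}

\begin{proof}
The function $g^+$ is bounded and $\Box g^+=0$. Since $g(0,t)=h(t)$, we have $g^+(0)=1$. For $x\ne0$ the function $E(x,\cdot)$ is even, Lipschitz continuous, and nonincreasing on $[0,\infty)$. Therefore
\[ \partial_tg(x,t)=\int_0^\infty\partial_sE(x,s)\,\big(h(t-s)-h(t+s)\big)\,ds\le0,\qquad t\ge0, \]
and $g^+\ge0$ on $\Omega$. Property (a) follows from Lemma~\ref{Lem:whole} with $j=1,2$. Finally,
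\[ -\partial_tE(x,t)=c_{n,1}(n-3)\,t\,|x|^{2-n}\big(|x|^2-t^2\big)^{\frac{n-5}2} \]
is positive and homogeneous of degree $-2$ in $\{0<t<|x|\}$. Its convolution with $h$ gives (b).
\end{proof}

\subsection{The doubly critical case}

If $(n,k)=(4,1)$, then $\nu=1/2$ and $p_*=2$. The two exponents in the definition of $\pL$ coincide, and all the scales $L\le q\le R$ contribute equally to~\eqref{eq:Jupper}.

\begin{Prop}\label{Prop:four}
Let $(n,k)=(4,1)$, and let $(u,F)$ be a regular solution with power $2$ and with $\int F\,dz\ge0$. Then $u=0$.
\end{Prop}

\begin{proof}
We use the weight~\eqref{eq:g}, for which $N=5$ and $\kappa=m=1$. For $R\ge10L$, estimate~\eqref{eq:Jupper}, the Cauchy--Schwarz inequality and~\eqref{eq:vol} give
\begin{equation}\label{eq:log}
L^{-1}|J(L,R)|\lesssim R^{-\frac52}\int_{S(L,R)}\frac{|u|}{(L+|q|)^{1/2}}\,dz
\lesssim\Big(a(R)\log\frac RL\Big)^{\frac12}.
\end{equation}

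\emph{Step 1: $\liminf_{R\to\infty}a(R)=0$.} Suppose instead that $a(R)\ge a_0>0$ for all large $R$. For $0<\eps<1/100$ put
\[ b_\eps(R):=R^{-1}\int_{A_R\cap\Gamma_\eps}u^2\,dz. \]
Let $R$ be large, depending on $\eps$, and let $2\eps R\le L\le R/10$. On $S(L,R)\setminus\Gamma_\eps$ we have $|q|\le L$. We split the integral in~\eqref{eq:log} accordingly. On this second part we use the Cauchy--Schwarz inequality with the weight $K(|q|/L)$, where $K(s)=\min\{s,1/s\}^{1/2}$. Together with~\eqref{eq:Jlower}, this gives
\[ a_0^2\lesssim b_\eps(R)\log\frac1\eps+R^{-1}\int_{A_R}u^2K(|q|/L)\,dz+L^{-2}. \]
We integrate over $2\eps R\le L\le R/10$ with respect to $dL/L$. Since $a(R)$ is bounded,
\[ a_0^2\log\frac1{20\eps}\le C\Big(b_\eps(R)\log^2\frac1\eps+1\Big), \]
with $C$ independent of $\eps$ and $R$. Fix $\eps$ so small that the left-hand side is at least $2C$. Then $b_\eps(R)$ is bounded away from zero for large $R$. By Hypothesis~\ref{Hyp:g}(b), so is $\int_{A_R}g\mu\,dz$. Summing over dyadic annuli, we find $J(1,R)\ge c\log R$ for some $c>0$ and all large $R$. This contradicts~\eqref{eq:log} with $L=1$.

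\smallskip
\emph{Step 2: removal of the logarithm.} Let $R_i\to\infty$ with $a(R_i)\to0$. For $M\ge L\ge1$ put $v:=L^{-1}g_L-M^{-1}g_M$. Then $\Box v=0$, and $v=0$ for $q<-M$. Since $E$ is homogeneous of degree $-1$,
\[ v(x,t)=\int_{-1}^1h(s)\,\big(E(x,t-Ls)-E(x,t-Ms)\big)\,ds. \]
For $q\ge2M$, the mean value theorem and~\eqref{eq:E} give
\[ |\nabla^jv|\lesssim M|z|^{-\frac32}q^{-\frac12-j},\qquad j=0,1. \]
For $-M\le q\le2M$ we apply~\eqref{eq:gL} to $g_L$ and to $g_M$ separately. Altogether,
\begin{align}
|v(z)|&\lesssim M^{\frac12}|z|^{-\frac32}, &&|z|\ge10M,\label{eq:v1}\\
|\Box(v\psi_R)|&\le C_MR^{-\frac52}(1+|q|)^{-\frac32}\,\mathbf 1_{A_R}, &&R\ge10M.\label{eq:v2}
\end{align}
By~\eqref{eq:v1} and Lemma~\ref{Lem:universal}, summing over dyadic annuli,
\begin{equation}\label{eq:tail}
\int_{|z|\ge R}|v|\,(\mu+|F|)\,dz\lesssim(M/R)^{\frac12},\qquad R\ge10M.
\end{equation}
In particular $v(\mu+F)$ is integrable. By~\eqref{eq:v2} and~\eqref{eq:vol},
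\[ \Big|\int v\psi_R\,(\mu+F)\,dz\Big|=\Big|\int u\,\Box(v\psi_R)\,dz\Big|\le C_M\,a(R)^{\frac12}. \]
Taking $R=R_i\to\infty$, we conclude that $\int v(\mu+F)\,dz=0$ for all $M\ge L\ge1$. Hence~\eqref{eq:tail} gives
\[ \big|L^{-1}J(L,R)-M^{-1}J(M,R)\big|\lesssim(M/R)^{\frac12},\qquad R\ge10M. \]
Now fix $L\ge1$ and $\eps\in(0,1/10)$, and take $R=R_i$ and $M=\eps R_i$ with $i$ large. By~\eqref{eq:log},
\[ L^{-1}|J(L,R_i)|\lesssim\Big(a(R_i)\log\frac1\eps\Big)^{\frac12}+\eps^{\frac12}. \]
Letting $i\to\infty$ and then $\eps\to0$, we get $J(L,R_i)\to0$. Lemma~\ref{Lem:end} applies.
\end{proof}

\subsection{Conclusion}

\begin{Prop}\label{Prop:final}
Let $\Lambda$ be as in Lemma~\ref{Lem:reduction}, with $\tau_0(\R^N)\ge0$, and let $u\in L^p_\loc(\R^N)$ satisfy $Pu\ge|u|^p+\Lambda$. Then $u=0$ a.e.\ in each of the following cases:
\begin{itemize}
\item[(A)] $1<p\le\pL$;
\item[(B)] $k=1$, $n\ge5$, both $u$ and $\Lambda$ are supported in $\{t\ge0\}$, and $1<p\le\min\{\pS(n),(n-1)/(n-3)\}$.
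\end{itemize}
\end{Prop}

\begin{proof}
We use the weight of Lemma~\ref{Lem:whole} in case (A), and the weight of Lemma~\ref{Lem:half} in case (B). By Remark~\ref{Rem:pstar}, the upper bound on $p$ is $p_*$ in both cases. If $u$ were nontrivial, Lemma~\ref{Lem:reduction} would give a nontrivial regular solution with power $p_*$ satisfying~\eqref{eq:standing}.

In both cases $2\nu$ is an integer. If $\nu\le0$ or $\nu\ge1$, Theorem~\ref{Thm:general} gives a contradiction. If $\nu=1/2$ and $N\ge6$, then $p_*\le\pS(N-1)<2$, so $\nu<1/p_*$ and Theorem~\ref{Thm:general} applies again. The only remaining possibility is $(n,k)=(4,1)$ in case (A), and it is excluded by Proposition~\ref{Prop:four}.
\end{proof}

\begin{proof}[Proof of nonexistence in Theorems~\ref{Thm:Liou} and~\ref{Thm:CP}]
For Theorem~\ref{Thm:Liou} we apply case (A) with $\Lambda=0$.

Let $u$ be a global weak solution to~\eqref{eq:CP}. In case (i) put $\tilde u(x,t):=u(x,|t|)$. Given a nonnegative $\phi\in\mathcal C_c^\infty(\R^{n+1})$, we insert $\phi(x,t)+\phi(x,-t)$ in Definition~\ref{Def:CP}. The term with $u_0$ disappears, and we obtain
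\[ \Box\tilde u\ge|\tilde u|^p+2u_1(x)\delta(t). \]
Case (A) gives $u=0$.

Case (ii) is contained in case (i) if $n\le4$. If $n\ge5$, let $\tilde u$ be the extension of $u$ by zero. Then
\[ \Box\tilde u\ge|\tilde u|^p+u_1(x)\delta(t)+\partial_t\big(u_0(x)\delta(t)\big), \]
and case (B) gives $u=0$.

Finally, take $\phi=\zeta(x)\eta(t)e^{\lambda t}$ in Definition~\ref{Def:CP}, where $\zeta,\eta$ are nonnegative test functions and $\eta=1$ near $0$. Since $u=0$, we get $\int u_1\zeta\,dx\le\lambda\int u_0\zeta\,dx$ for all $\lambda\in\R$. Thus $u_0=0$ and $u_1\le0$. As $\int u_1\,dx\ge0$, also $u_1=0$.
\end{proof}

\section{Examples}\label{sec:Examples}

We construct solutions above each of the three exponents. Throughout this section $d:=2/(p-1)$, so that $dp=d+2$. If $Pu\ge c|u|^p$ for some $c>0$, then a small positive multiple of $u$ solves~\eqref{eq:main}.

The first example is an explicit counterpart of the self-similar solutions to the wave equation which exist above the Strauss exponent, see~\cite{Pe}.

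\begin{Example}[$p>\pS(N-1)$]\label{Ex:Strauss}
By Lemma~\ref{Lem:reduction}, it is enough to find a nontrivial weak solution for powers $p$ arbitrarily close to $\pS(N-1)$. Put $\alpha:=d-(N-2)/2$ and $\beta:=\alpha p$. By~\eqref{eq:Strauss}, we may choose such $p$ so that
\[ 0<\alpha<\beta<1,\qquad\kappa>0,\qquad\kappa\ne k-2. \]
Let $s:=1-|x|^2/|y|^2$. We define $U_\lambda:=|y|^{-d}s^\lambda$ for $|y|>|x|$, and $U_\lambda:=0$ elsewhere. If $\operatorname{Re}\lambda>2$, a direct computation on $\R^N\setminus\{0\}$ gives
\begin{equation}\label{eq:Ulambda}
PU_\lambda=|y|^{-2}\big(c_\lambda U_\lambda-4\lambda(\lambda+\alpha)U_{\lambda-1}\big),
\qquad c_\lambda:=(d+2\lambda)(d+2\lambda+2-k).
\end{equation}
The function $|y|^2-|x|^2$ has no critical point outside the origin. Hence $U_\lambda$, as a distribution on $\R^N\setminus\{0\}$, extends holomorphically to $\lambda\ne-1,-2,\dots$, and~\eqref{eq:Ulambda} holds for every non-integer $\lambda$.

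We use it for $\lambda=1-\beta$, and for $\lambda=-\alpha$, where the last term drops out. Since $d-2\alpha=\kappa$, we have $c_{-\alpha}=\kappa(\kappa+2-k)\ne0$. For $M>0$ put
\[ u:=Mc_{-\alpha}U_{-\alpha}-U_{1-\beta}. \]
Outside the origin we obtain
\begin{equation}\label{eq:Pu}
Pu=|y|^{-d-2}\Big(Mc_{-\alpha}^2s^{-\alpha}-c_{1-\beta}s^{1-\beta}+4(1-\beta)(1-\beta+\alpha)s^{-\beta}\Big)\mathbf 1_{\{|y|>|x|\}}.
\end{equation}
Since $\beta<1$ and $d+2=N-\kappa<N$, both $|u|^p$ and the right-hand side are locally integrable on $\R^N$. The difference of the two sides of~\eqref{eq:Pu} is supported at the origin and homogeneous of degree $-d-2>-N$, so it vanishes. As $0<s\le1$, for large $M$ we find
\[ Pu\ge c\,|y|^{-d-2}s^{-\beta}\,\mathbf 1_{\{|y|>|x|\}}\ge c'|u|^p\quad\text{on }\R^N, \]
with $c,c'>0$.

If $k=1$, the same argument applies to $u\mathbf 1_{\{t>0\}}$. For every power above $\pS(n)$, Lemma~\ref{Lem:reduction} then gives a nontrivial smooth solution $\bar u$ supported in $\{t\ge0,\ |x|\le t+C\}$. For large $t_0$,
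\[ \int_{\R^n}\bar u_t(x,t_0)\,dx=\int_0^{t_0}\!\!\int_{\R^n}\Box\bar u\,dx\,dt>0. \]
Hence $\bar u(x,t+t_0)$ solves~\eqref{eq:CP} with data in $\mathcal C_c^\infty(\R^n)$ and $\int u_1\,dx>0$.
\end{Example}

The second example is the classical elliptic supersolution.

\begin{Example}[$n\ge3$ and $p>n/(n-2)$]\label{Ex:Serrin}
Here $d<n-2$, and $U:=(1+|x|^2)^{-d/2}$ satisfies
\[ PU=-\Delta_xU\ge d(n-2-d)\,U^p. \]
For small $c>0$ the function $cU$ solves~\eqref{eq:main} with strict inequality at every point. Let $k=1$, and let $\zeta\in\mathcal C_c^\infty(\R^{n+1})$ be nonnegative, with $\zeta(0)>0$. For small $\delta>0$, the function $cU+\delta t\zeta$ solves~\eqref{eq:CP} with $u_0=cU$ and $u_1=\delta\zeta(\cdot,0)$.
\end{Example}

In the last example the data have compact support, but the solution does not.

\begin{Example}[$n\ge4$ and $p>(n-1)/(n-3)$]\label{Ex:half}
Here $d<n-3$. Fix $\gamma\in(1,2)$ with $\sigma:=d+\gamma<n-2$. For $t>0$ put
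\[ U:=t^\gamma r^{-\sigma},\qquad r:=(1+|x|^2+\eps t^2)^{1/2}. \]
Differentiating, we find
\[ \Box U\ge\gamma(\gamma-1)\,t^{\gamma-2}r^{-\sigma}+\sigma\big(n-2-\sigma-(2\gamma+1)\eps\big)\,t^\gamma r^{-\sigma-2}. \]
We fix $\eps>0$ so small that the last coefficient is positive. Since $t\le\eps^{-1/2}r$ and $\gamma(p-1)-\sigma p=-\sigma-2$, we have $U^p\le C_\eps t^\gamma r^{-\sigma-2}$. Hence, for small $c>0$,
\[ \Box(cU)-(cU)^p\ge c\,\gamma(\gamma-1)\,t^{\gamma-2}r^{-\sigma}. \]
The right-hand side is bounded away from zero on bounded subsets of $\{t>0\}$. With $\zeta$ as in Example~\ref{Ex:Serrin} and $\delta>0$ small, the function $u:=cU+\delta t\zeta$ therefore satisfies $\Box u\ge|u|^p$ for $t>0$. It is $\mathcal C^1$ up to $t=0$, and its second derivatives are locally integrable there. So it is a global weak solution to~\eqref{eq:CP} with $u_0=0$ and $u_1=\delta\zeta(\cdot,0)$.
\end{Example}

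Examples~\ref{Ex:Strauss} and~\ref{Ex:Serrin} give the existence statements in Theorem~\ref{Thm:Liou} and in Theorem~\ref{Thm:CP}(i). Examples~\ref{Ex:Strauss} and~\ref{Ex:half} give the one in Theorem~\ref{Thm:CP}(ii). The proof of both theorems is complete.

\end{document}
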